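\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Dynamical C*-algebras and local phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchholz and Fredenhagen have shown that the dynamical C*-algebra of a
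scalar field with linear, pointlike quadratic and kinetic perturbations is
represented on Fock space. The difficulty is to choose the phases of the
scattering operators so that causal factorization holds exactly. A short
proof is given in which no cohomology appears. The classical scattering map
is written as a time ordered product of factors, each depending on the
perturbation only in a small cell, and each factor is implemented with an
arbitrary but fixed phase. The resulting products obey any given
factorization relation exactly once the cells are small enough, so a limit
point obeys all of them. The argument does not need Haag duality for the
perturbed fields and covers all masses $m\ge0$ in $d\ge3$ dimensions.

\medskip\noindent
\textbf{Keywords:} dynamical C*-algebras, kinetic perturbations, causal
factorization
\end{abstract}

\section{Introduction}

The dynamical C*-algebras of Buchholz and Fredenhagen \cite{BF20} describe a
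quantum field by unitaries $S(F)$, the scattering operators of localized
perturbations $F$ of the Lagrangian. These unitaries obey a dynamical
relation and the factorization rule
\begin{equation}\label{e.1.1}
S(F+H)\,S(H)^{-1}S(G+H)=S(F+G+H),
\end{equation}
imposed whenever the support of $F$ does not meet the past of the support of
$G$. In \cite{BF21} the same authors admitted perturbations of the kinetic
term. Such perturbations move the light cones, and the past in question is
then the one determined by $H$. The main result of \cite{BF21}, Theorem~6.2
there, states that the algebra of all perturbations which are at most
quadratic in the field is represented on Fock space.

\medskip
The existence of the individual operators goes back to Wald \cite{Wald} and
Dimock \cite{Dimock}. Their phases are left open by these works, and for a
generic choice \eqref{e.1.1} holds only up to a factor. For Fermi fields in
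external gauge potentials, causal choices of phase were studied in
\cite{SW,LM}. For kinetic perturbations the problem is solved in \cite{BF21}
by a long cohomological analysis. The unwanted factor is first extended, in
several stages, to all pairs of perturbations with disjoint supports. It is
then removed for one pair of regions after another, and each step is shown
not to undo the earlier ones. That proof also relies on Haag duality for the
perturbed fields, for which it refers to unpublished work. More recently,
Strohmaier \cite{St} constructed local and smooth implementers on globally
hyperbolic spacetimes. He obtains \eqref{e.1.1} up to a phase and refers to
\cite{BF21} for its removal. We know of no other proof of the exact relation
in this setting.

\medskip
In the present article the unwanted factor is never introduced. We cut
spacetime into small cells and switch the perturbation on cell by cell, in
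temporal order. Each step multiplies the classical scattering map by a
symplectic transformation. Since nothing has yet been switched on at
appreciably later times, this transformation depends only on the
perturbation near the cell. If we fix one implementer for every
transformation, once and for all, its phase inherits this local dependence.
For small cells, relation \eqref{e.1.1} then amounts to a reordering of
commuting factors.

\medskip
Advancing the dynamics cell by cell recalls Tomonaga's many-time formalism
\cite{To}. Approximate decompositions of a time evolution into local blocks
of forward and backward evolutions are known for lattice systems
\cite{Os,HHKL}. Our point is that an exact decomposition of this kind settles
the problem of phases. From \cite{BF21} we borrow the formula for linear
perturbations, the idea of localizing implementers by duality, and the use of
compactness in the last step, but we use none of its results. Besides the
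standard theory of linear wave equations, we quote only Shale's criterion and
Araki's commutation theorem for Weyl operators.

\medskip
Sections 2 and 3 contain the classical background and the definition of the
algebra. Section~4 collects what is needed about Fock space. The theorem is
stated in Sec.~5 and proved there for quadratic perturbations; linear terms
are added in Sec.~6. After some concluding remarks, an appendix gives a short
proof of the result of Wald and Dimock in the generality required here.

\section{Classical scattering}

Let $\Mc=\RR^d$, $d\ge3$, be Minkowski space with points $x=(t,\bm x)$ and
metric $\eta=\mathrm{diag}(1,-1,\dots,-1)$. We write $\Dc$ for the real test
functions with compact support, $\langle f,g\rangle\doteq\int\!dx\,f(x)g(x)$,
and $K\doteq-(\partial_\mu\eta^{\mu\nu}\partial_\nu+m^2)$ with $m\ge0$. A
quadratic perturbation is a differential operator
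\begin{equation}
P=-\partial_\mu\,p^{\mu\nu}\partial_\nu-q,\qquad
p^{\mu\nu}=p^{\nu\mu}\in\Dc,\quad q\in\Dc .
\end{equation}
Its support is the union of the supports of its coefficients. As in
\cite{BF21}, $\Qc$ denotes the set of perturbations with the following
property.\footnote{In \cite{BF21} the second condition is written with the
opposite sign convention for the spatial block of $p$, cf.\ equation (A.8)
there.}

\medskip\noindent
\textbf{Standing assumption:} At every point, $\eta^{00}+p^{00}>0$ and the
spatial block $(\eta^{ij}+p^{ij})$ is negative definite.

\medskip
For smooth $\theta$, let $\theta\cdot P$ be the perturbation with
coefficients $\theta p^{\mu\nu}$ and $\theta q$. By convexity,
$\theta\cdot P\in\Qc$ if $P\in\Qc$ and $0\le\theta\le1$.

\medskip
For $P\in\Qc$ the matrix $(\eta+p)^{-1}$ is a Lorentzian metric for which the
planes of constant time are spacelike. We denote the causal future and past
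of a set $Z$ in this metric by $J^P_\pm(Z)\supset Z$. Any finite subset of
$\Qc$ has a \emph{velocity bound}. By this we mean a number $c\ge1$ such that
$|d\bm x/dt|\le c$ on the causal curves of $\theta\cdot P$, for all $P$ in
the subset and all $0\le\theta\le1$. It exists because the matrices
$\eta+s\,p(x)$, $s\in[0,1]$, $x\in\Mc$, form a compact set. In particular,
the planes of constant time are Cauchy surfaces. So the following standard
facts apply, cf.\ \cite[Ch.~3]{BGP} for (a)--(c) and \cite[Ch.~14]{ON} for
(d).

\begin{itemize}
\item[(a)] For $f\in\Dc$, the equation $(K+P)u=f$ has a unique smooth
solution $\Delta^P_Rf$ vanishing at early times and a unique one
$\Delta_A^Pf$ vanishing at late times. They are supported in
$J^P_+(\supp f)$ and $J^P_-(\supp f)$, respectively, and
$\langle f,\Delta^P_Rg\rangle=\langle\Delta^P_Af,g\rangle$.

\item[(b)] The Cauchy problem for $(K+P)u=0$ is uniquely solvable on each
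plane of constant time. If the data are supported in a compact set $Z$, then
$\supp u\subset J^P_+(Z)\cup J^P_-(Z)$.

\item[(c)] The map $\Delta^P\doteq\Delta^P_R-\Delta_A^P$ has kernel
$(K+P)\Dc$, and its range is the space $\Sc_P$ of real smooth solutions with
compactly supported Cauchy data. The symplectic form
\begin{equation}\label{e.sigma}
\sigma_P(u,v)\doteq\int_{t=\mathrm{const}}\!d\bm x\;
(\eta^{0\nu}+p^{0\nu})(u\,\partial_\nu v-v\,\partial_\nu u)
\end{equation}
on $\Sc_P$ is independent of $t$, and
$\sigma_P(\Delta^Pf,v)=\langle f,v\rangle$.

\item[(d)] The set of pairs $(y,z)$ with $y\in J^P_-(z)$ is closed in
$\Mc\times\Mc$.
\end{itemize}

We drop the label $P$ if $P=0$. Every $v\in\Sc_P$ coincides with a free
solution $v_\inc\in\Sc$ at all times before $\supp P$, and with a free
solution $v_\out\in\Sc$ at all times after $\supp P$. By (b) and (c), the
maps $v\mapsto v_\inc$ and $v\mapsto v_\out$ are symplectic bijections. Hence
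so is the \emph{scattering map}
\begin{equation}
T_P:\Sc\to\Sc,\qquad T_P\,v_\inc\doteq v_\out .
\end{equation}

\section{The dynamical algebra}

We identify $P\in\Qc$ with the functional
$P[\phi]\doteq\frac12\langle\phi,P\phi\rangle$ of the real smooth field
$\phi$ and put $L_f[\phi]\doteq\langle f,\phi\rangle$. Let $\Pc$ be the set
of functionals
\begin{equation}
F=a+L_f+P,\qquad a\in\RR,\quad f\in\Dc,\quad P\in\Qc,
\end{equation}
with $\supp F\doteq\supp f\cup\supp P$. A triple in $\Pc$ is
\emph{admissible} if all its partial sums lie in $\Pc$. If $H\in\Pc$ has
quadratic part $N$, we write $F\succ_HG$ for
$\supp F\cap J^N_-(\supp G)=\emptyset$. For $\phi_0\in\Dc$, the shifted
functional and the variation of the free action are
\begin{equation}
F^{\phi_0}[\phi]\doteq F[\phi+\phi_0],\qquad
\delta\Lag_0(\phi_0)\doteq L_{K\phi_0}+\tfrac12\langle\phi_0,K\phi_0\rangle .
\end{equation}

\noindent
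\textbf{Definition} \cite{BF21}\textbf{:} The dynamical algebra $\fA_2$ is the
C*-algebra generated by unitaries $S(F)$, $F\in\Pc$, subject to
$S(a)=e^{ia}1$ for constants $a$ and to the relations
\begin{itemize}
\item[(i)] $S(F^{\phi_0}+\delta\Lag_0(\phi_0))=S(F)$ for $\phi_0\in\Dc$,
\item[(ii)] $S(F+H)\,S(H)^{-1}S(G+H)=S(F+G+H)$ for admissible triples with
$F\succ_HG$.
\end{itemize}

A representation of $\fA_2$ is thus a family of unitaries on a Hilbert space
obeying these relations. The Weyl operators of the free field are the
elements $e^{\frac i2\langle f,\Delta_Rf\rangle}S(L_f)$, $f\in\Dc$.

\section{Implementers on Fock space}

The single particle space is $\Hc_1\doteq L^2(\mu)$, where
$d\mu(k)=(2\pi)^{1-d}\,d\bm k/2k_0$ is the invariant measure on the mass
shell $k_0=(\bm k^2+m^2)^{1/2}$. Since $d\ge3$, it is locally finite also for
$m=0$. We identify $\Delta f\in\Sc$ with the restriction of
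$\widetilde f(k)\doteq\int\!dx\,e^{ikx}f(x)$ to the mass shell. Then $\Sc$ is
a dense real subspace of $\Hc_1$, and $\sigma$ is the restriction of the form
$2\,\mathrm{Im}(\cdot,\cdot)$, which we also call $\sigma$. On the symmetric
Fock space $\Hc$ over $\Hc_1$, the Weyl operators act irreducibly and satisfy
\begin{equation}\label{e.weyl}
W(\psi)W(\psi')=e^{-\frac i2\sigma(\psi,\psi')}\,W(\psi+\psi'),\qquad
\psi,\psi'\in\Hc_1 .
\end{equation}

Let $T$ be a real linear symplectic operator on $\Hc_1$ which is bounded and
has a bounded inverse. A unitary $V$ \emph{implements} $T$ if
$VW(\psi)V^{-1}=W(T\psi)$ for all $\psi$; this fixes $V$ up to a phase. The
operators $T$ having an implementer form a group $\fG$. The following
statement is essentially due to Wald and Dimock \cite{Wald,Dimock}, see also
\cite{St}. It is proved in the appendix.

\begin{proposition}\label{p.impl}
For every $P\in\Qc$, the map $T_P$ extends by continuity to an element
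of~$\fG$.
\end{proposition}

For a real linear subspace $L\subset\Hc_1$, let $\fR(L)$ be the von Neumann
algebra generated by $W(\psi)$, $\psi\in L$, and let
$L'\doteq\{\psi\in\Hc_1:\sigma(\psi,L)=0\}$. Araki's commutation theorem
\cite{Ar,Ri} states that $\fR(L)'=\fR(L')$ for every $L$. It involves no
spacetime geometry.

\begin{lemma}\label{l.loc}
Every implementer $V$ of $T\in\fG$ lies in $\fR\big((T-1)\Sc\big)$.
\end{lemma}

\begin{proof}
Let $L\doteq(T-1)\Sc$ and $\psi\in L'$. Then
$\sigma(T^{-1}\psi-\psi,u)=\sigma(\psi,Tu-u)=0$ for all $u$ in the dense
space $\Sc$. So $T\psi=\psi$, and $V$ commutes with $W(\psi)$. Hence
$V\in\fR(L')'=\fR(L)$.
\end{proof}

Given $N\in\Qc$ and a compact set $Z\subset\Mc$, let $\fR_N(Z)$ be the von
Neumann algebra generated by the operators $W(v_\inc)$, where $v\in\Sc_N$ has
Cauchy data supported in $Z$ on some plane of constant time. We call compact
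sets $Y,Z$ \emph{$N$-spacelike} if $Y$ does not meet $J^N_+(Z)\cup J^N_-(Z)$.
In that case any such $v$ vanishes near $Y$ by (b). So, by \eqref{e.sigma},
it is symplectically orthogonal to all solutions with data in $Y$. Therefore
\begin{equation}\label{e.comm}
\fR_N(Y)\ \text{and}\ \fR_N(Z)\ \text{commute if $Y,Z$ are $N$-spacelike.}
\end{equation}

\section{Local phases and causal factorization}

We can now state the result. It contains Theorem 6.2 of \cite{BF21} and in
addition the case $m=0$, $d=3$, which is not covered there.

\begin{theorem}\label{t.main}
Let $d\ge3$ and $m\ge0$. There are unitaries $S(F)$, $F\in\Pc$, on the Fock
space $\Hc$ which satisfy relations (i) and (ii) as well as
\[
S(a+L_f)=e^{ia-\frac i2\langle f,\Delta_Rf\rangle}\,W(\Delta f),\qquad
a\in\RR,\ f\in\Dc .
\]
Thus the Fock representation of the Weyl algebra extends to a representation
of $\fA_2$ on $\Hc$.
\end{theorem}

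In this section we treat perturbations $P\in\Qc$. We define implementers
$S_n(P)$ of $T_P$ as products over cells of size $1/n$ and show that their
factors are local. We deduce that each instance of (ii) holds for large $n$,
and then pass to a limit.

\medskip
Fix once and for all an implementer $V(T)$ of each $T\in\fG$, with $V(1)=1$.
No further condition is imposed on this choice. For each $n\in\mathbb N$, put
$\eps\doteq1/n$ and fix nonnegative functions $\chi_1,\dots,\chi_\ell\in\Dc$
such that
\begin{itemize}
\item $\sum_k\chi_k\le1$, with equality on the Euclidean ball $B_n$ of radius
$n$ about the origin,
\item $\supp\chi_k$ lies in the open ball of radius $\eps$ about some point
$(t_k,\bm x_k)$,
\item the numbering is chronological, $t_1\le t_2\le\dots\le t_\ell$.
\end{itemize}
The dependence of these data on $n$ is suppressed. For $P\in\Qc$ let
$P_k\doteq(\chi_1+\dots+\chi_k)\cdot P\in\Qc$, with $P_0=0$, and define
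\begin{equation}\label{e.def}
\tau_k(P)\doteq T_{P_k}T_{P_{k-1}}^{-1},\qquad
V_k(P)\doteq V\big(\tau_k(P)\big),\qquad
S_n(P)\doteq V_\ell(P)\cdots V_1(P).
\end{equation}
The partial product $V_k(P)\cdots V_1(P)$ implements $T_{P_k}$. We only
consider $n$ so large that the perturbations at hand are supported in $B_n$.
Then $P_\ell=P$, so $S_n(P)$ implements $T_P$. Moreover, the chronological
numbering gives
\begin{equation}\label{e.slab}
\supp P_{k-1}\cup\supp P_k\subset\{t<t_k+\eps\},\qquad
\supp(P-P_k)\subset\{t>t_k-\eps\}.
\end{equation}

Given a velocity bound $c$, we attach to $\chi_k$ the \emph{cell}
\begin{equation}
Z_k\doteq\{(t,\bm x):|t-t_k|\le\eps,\ |\bm x-\bm x_k|\le5c\,\eps\}.
\end{equation}
It contains $\supp\chi_k$ and has diameter at most $12c/n$. Note that $c$
does not enter definition \eqref{e.def}.

\begin{lemma}\label{l.cell}
Let $M,N\in\Qc$ be supported in $B_n$ and have the velocity bound $c$.
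\begin{itemize}
\item[(1)] If $\supp(M-N)$ does not meet $Z_k$, then $V_k(M)=V_k(N)$.
\item[(2)] If $U$ implements $T_{N_k}$, then $U^{-1}V_k(M)\,U\in\fR_N(Z_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C\doteq\supp\chi_k+\{(t,\bm x):|\bm x|\le ct\}$. This set contains the
future of $\supp\chi_k$ for all metrics occurring below, and
\begin{equation}\label{e.cone}
C\cap\{t\le t_k+\eps\}\subset
\{|t-t_k|\le\eps,\ |\bm x-\bm x_k|\le3c\,\eps\}\subset Z_k .
\end{equation}
Given $u\in\Sc$, let $v\in\Sc_{M_{k-1}}$ be the solution with $v_\out=u$, and
put $s\doteq(\chi_k\cdot M)\,v$. This is a test function supported in
$\supp\chi_k$. Since $M_k=M_{k-1}+\chi_k\cdot M$, the function
$v-\Delta_R^{M_k}s$ lies in $\Sc_{M_k}$. Its incoming part is
$v_\inc=T_{M_{k-1}}^{-1}u$, so its outgoing part is $\tau_k(M)u$. By
\eqref{e.slab} and (a),
\begin{equation}\label{e.gate}
\tau_k(M)u-u=-\Delta_R^{M_k}s\quad\text{for }t\ge t_k+\eps,
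\qquad\text{and}\qquad \supp\Delta_R^{M_k}s\subset C .
\end{equation}

(1) By \eqref{e.slab} and \eqref{e.cone}, the supports of $M_{k-1}-N_{k-1}$
and $M_k-N_k$ do not meet $C$. Let $v',s'$ be defined like $v,s$, with $N$ in
place of $M$. By (a),
\[
v'-v=\Delta_A^{N_{k-1}}(M_{k-1}-N_{k-1})\,v .
\]
The source on the right is supported outside $C$, so $v'=v$ near
$\supp\chi_k$. As $\chi_k\cdot N=\chi_k\cdot M$, we get $s'=s$. Next,
$\Delta_R^{M_k}s$ is supported in $C$, so it is annihilated by $M_k-N_k$ and
equals $\Delta_R^{N_k}s$. Now \eqref{e.gate} shows that the free solutions
$\tau_k(M)u$ and $\tau_k(N)u$ agree at late times, hence everywhere. Thus
$\tau_k(M)=\tau_k(N)$, and equal operators were given the same implementer.

(2) By Lemma \ref{l.loc}, \eqref{e.gate} and \eqref{e.cone}, $V_k(M)$ lies in
the von Neumann algebra generated by those $W(h)$, $h\in\Sc$, for which the
Cauchy data of $h$ at time $t_k+\eps$ are supported in
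$|\bm x-\bm x_k|\le3c\,\eps$. For such $h$ we have $U^{-1}W(h)U=W(w_\inc)$,
where $w\in\Sc_{N_k}$ is the solution with $w_\out=h$. By \eqref{e.slab}, $w$
has the same data as $h$ at time $t_k+\eps$. By (b), its data at time
$t_k-\eps$ are then supported in $Z_k$. Up to this time $N_k$ agrees with
$N$, again by \eqref{e.slab}. So the solution in $\Sc_N$ with these data also
has the incoming part $w_\inc$, and $W(w_\inc)\in\fR_N(Z_k)$.
\end{proof}

The crude bound $c$ controls only the size of the cells. Whether operators
attached to different cells commute is decided, through \eqref{e.comm}, by
the true causal structure of $N$. This yields the sharp factorization rule.

\begin{proposition}\label{p.fact}
Let $P,Q,N\in\Qc$ be an admissible triple with $P\succ_NQ$. For all
sufficiently large~$n$,
\[
S_n(P+N)\,S_n(N)^{-1}S_n(Q+N)=S_n(P+Q+N).
\]
\end{proposition}

\begin{proof}
Let $c$ be a velocity bound for $N$, $P+N$, $Q+N$ and $P+Q+N$. We first show
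that for large~$n$
\begin{equation}\label{e.geo}
j\le k,\quad Z_j\cap\supp P\ne\emptyset,\quad Z_k\cap\supp Q\ne\emptyset
\quad\Longrightarrow\quad Z_j,Z_k\ \text{are $N$-spacelike}.
\end{equation}
Otherwise there are, for infinitely many $n$, points $y_n\in Z_j$ and
$z_n\in Z_k$ in such cells which are causally related with regard to $N$.
Their times satisfy $t(y_n)\le t(z_n)+2/n$. Since the cells shrink, a
subsequence converges to points $y\in\supp P$ and $z\in\supp Q$ with
$t(y)\le t(z)$. These points are causally related by (d). Time increases
strictly along future directed causal curves, so $y\in J_-^N(z)$. This
contradicts $P\succ_NQ$.

Now take $n$ so large that \eqref{e.geo} holds and all supports lie in $B_n$.
We pass to the interaction picture relative to $N$. Put
$U_k\doteq V_k(N)\cdots V_1(N)$, $U_0\doteq1$, and, for $R=P,\ Q,\ P+Q$,
\[
X_k(R)\doteq U_k^{-1}\,V_k(R+N)\,U_{k-1}
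=U_k^{-1}\,V_k(R+N)V_k(N)^{-1}\,U_k .
\]
The first expression gives the telescoping product
\begin{equation}\label{e.tele}
S_n(N)^{-1}S_n(R+N)=X_\ell(R)\cdots X_1(R).
\end{equation}
The second one and Lemma \ref{l.cell} show that $X_k(R)\in\fR_N(Z_k)$, and
that $X_k(R)=1$ unless $Z_k$ meets $\supp R$.

By \eqref{e.geo} with $j=k$, no cell meets both $\supp P$ and $\supp Q$. If
$Z_k$ misses $\supp Q$, Lemma~\ref{l.cell}(1) gives $X_k(P+Q)=X_k(P)$ and
$X_k(Q)=1$. The same holds with $P$ and $Q$ interchanged. So in either case
\[
X_k(P+Q)=X_k(P)\,X_k(Q).
\]
Furthermore, $X_k(Q)$ commutes with $X_j(P)$ for $j<k$: either one of them
equals $1$, or \eqref{e.geo} and \eqref{e.comm} apply. In the product
\eqref{e.tele} for $R=P+Q$ we may therefore move all factors $X_k(Q)$ to the
right, keeping their order. This gives
\begin{align*}
S_n(N)^{-1}S_n(P+Q+N)
&=X_\ell(P)\cdots X_1(P)\;X_\ell(Q)\cdots X_1(Q)\\
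&=S_n(N)^{-1}S_n(P+N)\;S_n(N)^{-1}S_n(Q+N),
\end{align*}
as claimed.
\end{proof}

For $P\in\Qc$ and large $n$ we have $S_n(P)=\beta_n(P)\,V(T_P)$ with
$|\beta_n(P)|=1$, since both unitaries implement $T_P$. Fix a free
ultrafilter $\omega$ on $\mathbb N$. The unit circle is compact, so
\begin{equation}
S(P)\doteq\lim_{n\to\omega}S_n(P),\qquad P\in\Qc,
\end{equation}
exists in norm. It implements $T_P$, and $S(0)=1$. Norm limits of unitaries
respect products and inverses. So Proposition \ref{p.fact} gives, for all
admissible triples in $\Qc$,
\begin{equation}\label{e.quad}
S(P+N)\,S(N)^{-1}S(Q+N)=S(P+Q+N)\qquad\text{if}\quad P\succ_NQ .
\end{equation}

\section{Linear perturbations}

Constant and linear terms require no further choices. For $P\in\Qc$ and
$f\in\Dc$ let
\begin{equation}
E_P^{\inc}(f)\doteq e^{-\frac i2\langle f,\Delta_A^Pf\rangle}\,
W\big((\Delta^Pf)_{\inc}\big),\qquad
E_P^{\out}(f)\doteq e^{-\frac i2\langle f,\Delta_R^Pf\rangle}\,
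W\big((\Delta^Pf)_{\out}\big).
\end{equation}
The two phases are equal by (a). Since $\Delta^Pf=-\Delta_A^Pf$ at early
times, $E^\inc_P(f)$ depends on $P$ only through the function $\Delta_A^Pf$.
Likewise, $E_P^\out(f)$ depends on $P$ only through $\Delta_R^Pf$. From
\eqref{e.weyl} and (c) we obtain
\begin{equation}\label{e.EE}
E_P^\inc(f)\,E_P^\inc(g)=e^{i\langle f,\Delta_A^Pg\rangle}\,E_P^\inc(f+g).
\end{equation}
Following \cite{BF21}, we define
\begin{equation}\label{e.full}
S(a+L_f+P)\doteq e^{ia}\,S(P)\,E_P^\inc(f)=e^{ia}\,E_P^\out(f)\,S(P),
\end{equation}
where the second equality holds because $S(P)$ implements $T_P$. For $P=0$
this is the formula in Theorem~\ref{t.main}. It remains to verify (i) and
(ii).

\medskip
As to (i), passing from $F=a+L_f+P$ to $F^{\phi_0}+\delta\Lag_0(\phi_0)$
leaves $P$ unchanged, replaces $f$ by $f+(K+P)\phi_0$, and adds
$\langle f,\phi_0\rangle+\frac12\langle\phi_0,(K+P)\phi_0\rangle$ to $a$. The
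solution $\Delta^Pf$ does not change. Since
$\Delta_R^P(K+P)\phi_0=\Delta_A^P(K+P)\phi_0=\phi_0$, the number
$\frac12\langle f,\Delta_A^Pf\rangle$ changes by the same amount as $a$.
Hence \eqref{e.full} is unchanged.

\medskip
As to (ii), assume first that $H=N\in\Qc$. Constants factor out, so let
$F=L_f+P$, $G=L_g+Q$ and $M\doteq P+Q+N$. The function
\[
\Delta_A^{Q+N}g=\Delta_A^N\big(g-Q\,\Delta_A^{Q+N}g\big)
\]
is supported in $J_-^N(\supp G)$, which does not meet $\supp F$. It is thus
annihilated by $P$ and equals $\Delta_A^Mg$. It follows that
$E_M^\inc(g)=E^\inc_{Q+N}(g)$ and $\langle f,\Delta_A^Mg\rangle=0$. Exchanging
past and future, we find in the same way that $E^\out_M(f)=E^\out_{P+N}(f)$.
Now \eqref{e.EE}, \eqref{e.full} and \eqref{e.quad} give
\begin{align}\label{e.special}
S(F+G+N)&=S(M)\,E_M^\inc(f)\,E_M^\inc(g)
=E^\out_{P+N}(f)\,S(M)\,E^\inc_{Q+N}(g)\nonumber\\
&=S(F+N)\,S(N)^{-1}S(G+N).
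\end{align}

For general $H=a+L_h+N$ we use (i) to push $h$ into the future. Choose a time
$t_*$ later than $\supp G$ and a smooth function $\vartheta(t)$ which equals
$1$ for $t\le t_*$ and $0$ for $t\ge t_*+1$. Then
$\phi_0\doteq-\vartheta\,\Delta_R^Nh$ lies in $\Dc$, and $h+(K+N)\phi_0$ is
supported in $\{t\ge t_*\}$. Replace $F,G,H$ by $F^{\phi_0}$, $G^{\phi_0}$ and
$H^{\phi_0}+\delta\Lag_0(\phi_0)$. By (i), this changes none of the four
operators in (ii). It also preserves the quadratic parts and does not enlarge
the supports of $F$ and $G$. So we may assume that $H=H_1+N$, where $H_1$ has
no quadratic part and $H_1\succ_NG$. Applying \eqref{e.special} first with
$F+H_1$ and then with $H_1$ in place of $F$, we obtain
\[
S(F+H)^{-1}S(F+G+H)=S(N)^{-1}S(G+N)=S(H)^{-1}S(G+H).
\]
This is relation (ii), and Theorem \ref{t.main} is proved.\qed

\section{Conclusions}

We have seen that causal factorization places no demand on the phases of the
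local factors of a scattering operator, except that equal factors receive
equal phases. This explains why the cohomological obstruction examined in
\cite{BF21} vanishes. The proof needs no information about the cocycle of the
projective representation $T\mapsto V(T)$. Nor does it need a separate proof
that the classical maps $T_P$ factorize, which follows from \eqref{e.quad}.
The same relation, applied in both orders, shows that $S(N)^{-1}S(P+N)$ and
$S(N)^{-1}S(Q+N)$ commute for admissible triples in which $P$ and $Q$ have
$N$-spacelike supports. In \cite{BF21} this property is an input, derived from
Haag duality for the perturbed field.

\medskip
As in \cite{BF21}, the phases are obtained by compactness. We make no claim
that they depend continuously on the perturbation or that they are
Poincar\'e invariant.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

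We prove Proposition \ref{p.impl}. As in earlier treatments
\cite{Wald,Dimock,St}, the reason is that a smooth perturbation hardly mixes
large positive and negative frequencies. Two published results are used.
\begin{itemize}
\item \emph{Shale's criterion} \cite{Sh}, \cite[Ch.~11]{DG}. A bounded real
linear symplectic operator on $\Hc_1$ with bounded inverse has an implementer
if and only if its antilinear part is Hilbert--Schmidt.

\item \emph{Singularities of the propagator} \cite[Secs.~6.5, 6.6]{DH}, cf.\
\cite[Sec.~4]{Ra}. If $(x,\xi;y,\zeta)$ is in the wave front set of the kernel
of $\Delta_R^P$, then $\xi,\zeta\ne0$, and the points $(x,\xi)$ and
$(y,-\zeta)$ either coincide or lie on a common null bicharacteristic of
$K+P$.
\end{itemize}

Put $\Gamma\doteq P-P\Delta_R^PP$. This operator maps smooth functions to
test functions, and its kernel is a distribution supported in
$\supp P\times\supp P$. For $u\in\Sc$, the element of $\Sc_P$ with incoming
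part $u$ is $v=u-\Delta_R^PPu$. It satisfies $K(v-u)=-Pv=-\Gamma u$. Hence
$v=u-\Delta_R\Gamma u$ and $T_Pu=u-\Delta\Gamma u$.

\medskip
We extend this formula to the complex subspace $\Hc_1^\infty\supset\Sc$ of
vectors which stay square integrable when multiplied by any polynomial. For
$\psi\in\Hc_1^\infty$, the function
$u_\psi(x)\doteq2\,\mathrm{Im}\int\!d\mu(k)\,e^{-ikx}\psi(k)$ is a smooth free
solution. One has $u_{\widetilde f}=\Delta f$ and
$\sigma(\widetilde f,\psi)=\langle f,u_\psi\rangle$ for $f\in\Dc$. So
$T\psi\doteq\psi-\widetilde{\Gamma u_\psi}$ extends $T_P$, and
\begin{equation}\label{e.symp}
\sigma(T\psi,T\psi')-\sigma(\psi,\psi')
=\langle\Gamma u_{\psi'},u_\psi\rangle-\langle\Gamma u_\psi,u_{\psi'}\rangle
+\langle\Gamma u_\psi,\Delta\Gamma u_{\psi'}\rangle .
\end{equation}
The right hand side involves the two solutions only near $\supp P$. There
they agree with elements of $\Sc$, obtained by cutting off their Cauchy data
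far away. Since $T_P$ is symplectic on $\Sc$, expression \eqref{e.symp}
vanishes.

\medskip
Write $T=A+B$ with $A$ complex linear and $B$ antilinear. Then
\begin{equation}
(B\psi)(k)=-i\int\!d\mu(k')\,\widetilde\Gamma(k,k')\,\overline{\psi(k')},
\qquad
\widetilde\Gamma(k,k')\doteq\iint\!dx\,dy\;e^{ikx+ik'y}\,\Gamma(x,y).
\end{equation}
The kernel of $\Gamma$ is obtained by applying differential operators to
$\delta(x-y)$ and $\Delta_R^P(x,y)$. So its wave front set obeys the
alternative quoted above. In the first case $\zeta=-\xi\ne0$. In the second
case $\xi_0\zeta_0<0$. Indeed, the spatial block of $\eta+p$ is definite, so
the time component of a nonzero null covector cannot vanish, and it keeps its
sign along a bicharacteristic. In neither case do $\xi$ and $\zeta$ both lie
in the closed forward light cone $\overline V_+$ of $\eta$, or both in
$-\overline V_+$.

For a compactly supported distribution, the Fourier transform is smooth and
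decreases rapidly in every closed cone of directions which do not occur in
the wave front set \cite[Prop.~8.1.3]{Ho}. Thus $\widetilde\Gamma$ is bounded
and rapidly decreasing on $\overline V_+\times\overline V_+$. As $\mu$ is
locally finite and of polynomial growth,
$\widetilde\Gamma\in L^2(\mu\times\mu)$. So $B$ is Hilbert--Schmidt.

\medskip
Finally, $T(i\psi)=i(A-B)\psi$, and therefore
\begin{equation}\label{e.bound}
2\|\psi\|^2=\sigma(\psi,i\psi)=\sigma\big(T\psi,T(i\psi)\big)
=2\|A\psi\|^2-2\|B\psi\|^2 .
\end{equation}
Hence $A$ is bounded, and $T$ extends to a bounded symplectic operator on
$\Hc_1$. By \eqref{e.bound} and the Cauchy--Schwarz inequality,
$\|\psi\|\le\|T\|\,\|T\psi\|$. The range of $T$ contains the dense space
$\Sc$, so $T$ has a bounded inverse. Shale's criterion gives $T\in\fG$.\qed

\end{document}
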